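\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{{\rm d}}
\begin{document}
\title{Extremal black holes and the soft limit of their radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moving-mirror models suggest that a body collapsing to an extremal black hole emits a nonthermal spectrum that depends on its history and diverges in the infrared. We treat the four-dimensional problem, with backscattering and all partial waves, for a massless scalar field and any smooth collapse, spherical or not, of an initially static body to an extremal Reissner-Nordstr\"om black hole. We prove that the spectrum vanishes at low frequency as $({\cal A}/4\pi^3)\,\omega\ln(1/\omega\tau)$, where $\cal A$ is the horizon area and only the time scale $\tau$ can remember the collapse. The total number of quanta and their energy are finite and nonzero. There is no infrared catastrophe, even without backreaction.
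\end{abstract}

Hawking's discovery \cite{Hawking} that a black hole radiates at the temperature $\kappa/2\pi$ made the extremal holes, whose surface gravity $\kappa$ is zero, the natural candidates for absolute zero. It was long held that they cannot form in a finite time \cite{Israel}. Kehle and Unger have shown that classically they can \cite{KU}, and the debate has moved on to whether quantum effects rescue the third law \cite{HP,TW}. Meanwhile a more elementary question has been answered only in part. What does a quantum field radiate when an extremal black hole forms?

Liberati, Rothman and Sonego \cite{LRS1,LRS2} replaced a body collapsing to an extremal Reissner-Nordstr\"om (RN) hole by a mirror in two dimensions, whose acceleration becomes uniform at late times. They found Bogoliubov coefficients proportional to the Bessel function $K_1$, and concluded that such an ``incipient'' hole has no temperature. Their spectrum had three puzzling features. It contains a constant $A$ fixed by the history of the collapse, it diverges in the infrared, and it comes with a vanishing mean flux. They suggested that the divergence might call for backreaction.

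Much has since been learned about late times. Gao \cite{Gao} showed that the occupation of late wave packets tends to zero, and Alford \cite{Alford} gave a mathematical treatment of this limit for spherical collapse, with bounds on the rate. Balbinot, Fabbri, Farese and Parentani \cite{BFFP} showed that in two dimensions a logarithmic term in the trajectory produces a decaying but nonzero flux. The closest results on the spectrum itself are those of Good \cite{Good}, who solved the complete mirror trajectory, and of Maskalaniec and Sikorski \cite{MS}, who used geometrical optics. In these spectra the energy is finite, but the number of soft quanta is infinite. Both neglect backscattering, which is strongest exactly where they diverge.

Here we make no such approximation. By a {\em collapse\/} we mean a smooth, globally hyperbolic, four-dimensional spacetime with the following two properties, in which $v$ is the advanced time of the extremal RN metric of mass $M$.
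\begin{itemize}
\item[(i)] For some $R>M$ and $v_0$, the region $\{r\ge R\}\cup\{r\ge M,\ v\ge v_0\}$ of that metric is a closed subset of the spacetime, and the metric is extremal RN in a neighbourhood of it. The surface $r=M$, $v\ge v_0$ is part of the event horizon.
\item[(ii)] The past of some Cauchy surface is a static era $(-\infty,0]\times\mathbb R^3$ with metric $-N^2\dd t^2+h$. Outside a ball, it is the part $r\ge R$, $t\le0$ of the region in (i).
\end{itemize}
No symmetry and no field equations are assumed inside the body. The field is a neutral, massless, minimally coupled scalar, in the ground state of the static era. Let $a_{\omega\ell m}$ be the annihilation operators at future null infinity, and let
\[
n(\omega)=\sum_{\ell,m}\langle a^\dagger_{\omega\ell m}a_{\omega\ell m}\rangle
\]
be the number of quanta emitted per unit frequency over the entire history. We set $G=c=\hbar=1$ and ${\cal A}=4\pi M^2$. Our main result is the following.

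\medskip\noindent{\bf Theorem.} {\em For every collapse there is a time scale $\tau>0$ such that
\begin{equation}
n(\omega)=\frac{\cal A}{4\pi^3}\,\omega\left[\ln\frac1{\omega\tau}+o(1)\right],\qquad\omega\to0 .
\label{soft}
\end{equation}
The waves with $\ell\ge1$ together contribute $O(\omega^{3/2})$. As $\omega,\omega'\to0$ with $\omega/\omega'$ bounded above and below,
\begin{equation}
\langle a^\dagger_{\omega00}a_{\omega'00}\rangle=\frac{\cal A}{4\pi^3}\sqrt{\omega\omega'}
\left[1-\frac{\omega\ln\omega\tau-\omega'\ln\omega'\tau}{\omega-\omega'}+o(1)\right].
\label{corr}
\end{equation}
Finally, for every $\omega_0>0$ and every $k$ there is a constant $C$ such that
\begin{equation}
n(\omega)\le C\omega^{-k},\qquad\omega\ge\omega_0 .
\label{hard}
\end{equation}}

It follows that the total number $\int n\,\dd\omega$ and the total energy $\int\omega n\,\dd\omega$ are finite and strictly positive. A regular state of a Bose field with a finite mean total number is normal in the Fock representation \cite[Theorem 5.2.14]{BR}. The radiation is therefore described by an ordinary density matrix in the outgoing Fock space, whereas a steady Hawking flux contains infinitely many quanta. Nor can it be a Planck spectrum emitted for a finite time. The barrier transmits a fraction of order $\omega^2$, so that $n/\omega$ would then stay bounded, contrary to (\ref{soft}). In short, {\em an incipient extremal black hole emits a finite, nonthermal burst, whose soft end measures the area of the horizon}.

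The proof is given in full in the appendix, but its mechanism is simple. At low frequency an outgoing mode is nearly constant outside the horizon, as in the calculation of the universal absorption cross section \cite{DGM}. It vanishes inside, and the step between the two values has a width of order $M^2\omega$. A constant solves the wave equation in any geometry and creates no particles, so only the step matters. The norm of a step across a null surface diverges logarithmically, a fact familiar from horizon decoherence \cite{DSW}. Here the coefficient is the area, and the width of the step cuts the divergence off.

To make this exact we follow Fredenhagen and Haag \cite{FH} in relying on the short-distance form of the state where the horizon emerges from the body. This spares us from propagating anything through the interior. We combine it with a Fourier transform of the radial equation, of the kind introduced by Whiting \cite{Whiting} and extended to extremal Kerr by Teixeira da Costa \cite{TdC}. That transform controls all partial waves at once.

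The three puzzles can now be revisited. The infrared divergence is absent. The history of the collapse drops out of the leading term, and can enter (\ref{soft}) and (\ref{corr}) only through $\tau$, which takes over the role of $A$. The emitted energy is never zero, so cosmic censorship cannot rest on its vanishing. It is also worth noting that (\ref{soft}) is not the mirror result times a grey-body factor. The spectra of \cite{Good,MS} behave as $\ln(1/M\omega)/(2\pi^2\omega)$ for small $\omega$. Multiplying by the transmission probability $4M^2\omega^2$ gives twice the right answer.

Some limits should be kept in mind. We prove that $\tau$ exists but do not evaluate it for any particular body. Minimal coupling and the static initial era are both used, and rotating holes and charged fields are not covered. Above all, the geometry is prescribed, so we do not decide whether backreaction enforces the third law. What the theorem shows is that the soft spectrum gives no reason to abandon the test-field approximation.

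\section*{Appendix: The spectrum of an incipient extremal black hole}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Set $M=1$ and $x=r-1$. The tortoise coordinate is $z=x-1/x+2\ln x$, and $t=v-z$. In the RN region
\begin{align}
\dd s^2&=-\frac{x^2}{r^2}\,\dd v^2+2\,\dd v\,\dd x+r^2\dd\Omega^2,\nonumber\\
P\equiv-\Box&=-r^{-2}\left(2r\,\partial_v\partial_x r+\partial_x x^2\partial_x+\Delta_{S^2}\right).
\label{P}
\end{align}
Constants $C$ may depend on the collapse but not on $\omega$, $\ell$ or $m$. Sobolev norms of sources refer to a fixed compact set.

\medskip\noindent{\em The in vacuum.}
In the static era $N^2P=\partial_t^2+\Lambda^2$. Here $\Lambda\ge0$, and $\Lambda^2=-N\nabla^iN\nabla_i$ is self-adjoint on ${\cal H}=L^2(\mathbb R^3,N^{-1}\dd{\rm vol}_h)$. Its quadratic form is equivalent to the Euclidean one, so Hardy's inequality gives
\begin{equation}
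\|\Lambda^{-1}j\|\le C\|j\|
\label{Hardy}
\end{equation}
for $j$ supported in a fixed ball. The negative-frequency part of a solution $u$ is the vector
\[
\beta(u)=(2\Lambda)^{-1/2}e^{-i\Lambda t}(\Lambda u-i\partial_tu),
\]
which is independent of $t\le0$. Let $E=E_{\rm ret}-E_{\rm adv}$ be the causal propagator of $P$, and put $\K J=\beta(EJ)$ for compactly supported $J$. If $J$ is supported in the static era, then
\begin{equation}
\K J=-i(2\Lambda)^{-1/2}\int e^{-i\Lambda t}N^2J\,\dd t .
\label{Kstatic}
\end{equation}
By the usual energy estimate, $E_{\rm ret}$ and $E_{\rm adv}$ map compactly supported $L^2$ sources boundedly into $H^1_{\rm loc}$. This, (\ref{Hardy}) and the conservation of the Klein-Gordon product give
\begin{equation}
\|\K J\|\le C\|J\|_{L^2},\qquad
\|\K J\|^2-\|\K\bar J\|^2=i\int\bar J\,EJ\,\dd{\rm vol}.
\label{comm}
\end{equation}

The form $\langle\K J,\K J'\rangle$ is the two-point function of the state. A ground state obeys the microlocal spectrum condition \cite{SV}. This is equivalent to the Hadamard condition \cite{Rad}, which propagates to the whole spacetime \cite{FSW}. We use the following consequence, calling a covector past-directed if its dual vector is.

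\medskip\noindent
(H) Let $c,c'$ be cutoffs in charts with coordinates $X$. Consider a closed cone in $\mathbb R^4\times\mathbb R^4$ containing no pair $(\xi,\xi')$ whose members are both nonzero, null and past-directed at points of the respective supports. Then $\langle\K(ce^{i\xi\cdot X}),\K(c'e^{i\xi'\cdot X})\rangle$ decreases faster than any power in a conic neighbourhood of that cone.

\medskip\noindent{\em The out modes.}
Let $Y=Y_{\ell m}$ be a normalized spherical harmonic, and let $\psi(z)$ solve
\begin{equation}
\psi''=(V-\omega^2)\psi,\qquad V=s^2\,[\ell(\ell+1)+2s],\qquad s=x/r^2,
\label{radial}
\end{equation}
with $\psi\sim Te^{i\omega z}$ as $z\to-\infty$ and $\psi\sim e^{i\omega z}+{\cal R}e^{-i\omega z}$ as $z\to+\infty$. Thus $|T|^2+|{\cal R}|^2=1$. Write
\[
e^{-i\omega t}\,\psi Y/r=e^{-i\omega v}\phi(x)Y,\qquad\phi=e^{i\omega z}\psi/r,
\]
and put $\phi=0$ for $x<0$. For $f\in C_c^\infty(0,\infty)$ let
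\[
\Psi_f=\int f(\omega)(4\pi\omega)^{-1/2}e^{-i\omega v}\phi Y\,\dd\omega .
\]
At the irregular singular point $x=0$, the function $e^{-i\omega z}\psi$ has an asymptotic expansion that is smooth in $\omega>0$. Integration by parts in $\omega$ then shows that $\Psi_f$ vanishes to all orders on the horizon. It is the smooth RN solution that carries the packet $f$ to future null infinity and nothing into the hole.

Fix $v_1>\max(v_0,z|_{r=R+1})$. The sphere $v=v_1$, $x=0$ is a compact cross section of the event horizon. It is therefore acausal, and has a causally convex neighbourhood $\cal U$ within the RN region. Choose a small $\delta$ such that $\cal U$ contains the set $|v-v_1|\le3\delta$, $|x|\le\delta$. Let $\chi_1(v)$ rise from 0 to 1 on $|v-v_1|\le\delta$, let $\chi_2(r)$ rise from 0 to 1 on $[R,R+1]$, and put $\chi=1-(1-\chi_1)(1-\chi_2)$. Then $\chi\Psi_f$ extends by zero to the whole spacetime, and
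\[
u_f=\chi\Psi_f-E_{\rm adv}\big([P,\chi]\Psi_f\big)
\]
is the exact solution that equals $\Psi_f$ at late advanced times and vanishes inside the hole. As usual \cite{Hawking}, its Klein-Gordon product with the field defines $a(f)$, and $\langle a^\dagger(f)a(f)\rangle=\|\beta(u_f)\|^2$.

The source $[P,\chi]\Psi_f$ lives on a compact set together with a tube extending into the static past. To separate the two, let $\eta(t)$ equal 1 for $t\le-2$, and vanish for $t\ge-1$ and outside the static era. Let $\rho(x)$ equal 1 for $x\ge-\delta/2$ and 0 for $x\le-\delta$. For any function $y(x)$ define
\begin{equation}
J_\omega[y]=\rho(1-\eta)[P,\chi]\big(e^{-i\omega v}yY\big)
=e^{-i\omega v}\big(c_1y'+(c_2+\omega c_3)y\big)Y,
\label{J}
\end{equation}
where the $c_i(v,x)$ are fixed smooth functions of compact support. Put also
\[
j_\omega=[\Lambda^2,\chi_2](\psi Y/r),\qquad\zeta(\alpha)=-\int\eta'(t)e^{-i\alpha t}\dd t .
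\]
The function $\zeta$ is of Schwartz class. We claim that $\beta(u_f)=\int f\beta_\omega\,\dd\omega$, with
\begin{equation}
\sqrt{4\pi\omega}\;\beta_\omega=\K J_\omega[\phi]+(2\Lambda)^{-1/2}\,\frac{\zeta(\Lambda+\omega)}{\Lambda+\omega}\,j_\omega .
\label{beta}
\end{equation}

The first term comes from the part $1-\eta$ of the source. Its meaning at a single frequency is explained after Lemma 3. For the second, note that if $(\partial_t^2+\Lambda^2)u=g$, then $D=\Lambda u-i\partial_tu$ obeys $\partial_tD=i\Lambda D-ig$. Take $u=\chi_2\Psi_f$, which equals $\chi\Psi_f$ in the static era, and regard it as defined on the static geometry for all $t$. Then $D$ is bounded in $\cal H$ and contains only frequencies $e^{-i\omega t}$ with $\omega>0$. This excludes the homogeneous solutions $e^{i\Lambda t}D_0$, so $D$ is the superposition of $e^{-i\omega t}(\Lambda+\omega)^{-1}j_\omega$. At $t<-2$, the part $\eta$ of the source adds to $e^{-i\Lambda t}D$ the superposition of
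\[
-i\int_t^\infty\eta(t')\,e^{-i(\Lambda+\omega)t'}j_\omega\,\dd t' .
\]
One integration by parts gives (\ref{beta}). Thus $\langle a^\dagger_\omega a_{\omega'}\rangle=\langle\beta_{\omega'},\beta_\omega\rangle$ for each $\ell$ and $m$.

\medskip\noindent{\em The size of the modes.}
From now on
\[
\nu=\ell+\tfrac12,\qquad\bar\omega=\max(1,\omega),\qquad\|y\|_w=\|(1+x^2)^{-3}y\|_{L^2(\mathbb R)} .
\]

\noindent{\bf Lemma 1.} {\em One always has $|\psi|\le C\nu$. If $\mu=5/4$ or $\mu=5$, and $\nu\ge\max(6\mu/5,\,20\omega)$, then $\|\phi\|_w\le C\nu^2(\omega/\nu)^{\mu+1/2}$.}

\medskip\noindent{\em Proof.}
Put $x=e^\sigma$, so that $1/s=2+2\cosh\sigma$ and $z=2\sinh\sigma+2\sigma$. Then $V$ is even in $z$, increases for $z<0$, and satisfies $V\le(\nu^2+\frac14)s^2\le8\nu^2/z^2$. The function ${\cal E}=|\psi'|^2+(\omega^2-V)|\psi|^2$ has ${\cal E}'=-V'|\psi|^2$, so on each half-line it is bounded above by its limit:
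\begin{equation}
{\cal E}\le2\omega^2|T|^2\quad(z\le0),\qquad{\cal E}\le4\omega^2\quad(\mbox{all }z).
\label{E}
\end{equation}
Hence $|\psi|^2\le8$ for $|z|\ge4\nu/\omega$, and $|\psi'|\le2\omega$ wherever $V\le\omega^2$. Integrating inwards gives $|\psi|\le C\nu$ up to the turning points, if there are any. Between them $|\psi|^2$ is convex, so the same bound holds.

Next, $Z=s^{1/2}\psi$ satisfies
\[
Z_{\sigma\sigma}=(\nu^2-\omega^2/s^2)Z,\qquad|\phi|^2\dd x=|Z|^2\dd\sigma .
\]
Let $\epsilon=\omega/\nu$, and let $s$ take the value $s_0=\omega(\nu^2-\mu^2)^{-1/2}$ at $\pm\sigma_0$. Then $\epsilon\le s_0\le2\epsilon$, $\sigma_0>2$ and $e^{-\sigma_0}\le8\epsilon$. For $|\sigma|\le\sigma_0$ the coefficient in the equation is at least $\mu^2$, and the maximum principle gives
\begin{equation}
|Z|\le Z_+e^{-\mu(\sigma_0-\sigma)}+Z_-e^{-\mu(\sigma_0+\sigma)},\qquad Z_\pm=|Z(\pm\sigma_0)|\le C\nu\epsilon^{1/2}.
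\label{barrier}
\end{equation}
So $|Z|\le C\nu\epsilon^{\mu+1/2}$ for $|\sigma|\le1$, and by the equation $|Z_\sigma(0)|\le C\nu^2\epsilon^{\mu+1/2}$. The conserved flux $\omega|T|^2={\rm Im}(\bar ZZ_\sigma)$ now yields $|T|\le C\nu\epsilon^\mu$.

For $\sigma\le-\sigma_0$ we have $V-\omega^2\le(\mu^2+\frac14)s_0^2$, so (\ref{E}) gives $|\psi'|\le2\omega|T|+C\epsilon|\psi|$. Since $|\psi|\le2|T|$ for $z\le-4/\epsilon$, Gronwall's inequality gives $|\psi|\le C\nu|T|$ for all $\sigma\le-\sigma_0$. In particular $Z_-\le C\nu^2\epsilon^{\mu+1/2}$. Use this bound on $\psi$ for $\sigma\le-\sigma_0$, (\ref{barrier}) for $|\sigma|\le\sigma_0$, and $|\psi|\le C\nu$ for $\sigma\ge\sigma_0$. Each region contributes at most $C\nu^4\epsilon^{2\mu+1}$ to $\|\phi\|_w^2$. \hfill$\square$

\medskip
Taking $\mu=5/4$ for $1\le\ell\le5$ and $\mu=5$ for larger $\ell$, and using the first bound when $\nu<20\omega$ or $\ell=0$, we obtain
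\begin{equation}
\sum_{\ell\ge1}\nu^3\|\phi\|_w^2=O(\omega^{7/2})\quad(\omega\to0),\qquad
\sum_{\ell\ge0}\nu^3\|\phi\|_w^2\le C\bar\omega^8 .
\label{sums}
\end{equation}

\noindent{\em Negative wave numbers.}
Near the horizon $\phi$ oscillates infinitely fast, but only with positive wave number. The next lemma bounds the rest. For any $y$ write $F_y(p)=\int e^{ipx}y\,\dd x$, the amplitude of the wave number $k=-p$.

\medskip\noindent{\bf Lemma 2.} {\em For $p\ge4\bar\omega$,
\[
|F_\phi(p)|\le C\|\phi\|_w\times
\begin{cases}
p^{-2},&\ell\ge1,\ \omega\le1,\\
\min(p^{-1},\,\omega^{-1}p^{-2}),&\ell=0,\ \omega\le1,\\
p^{-n},&\omega\ge\omega_0 .
\end{cases}
\]
In the last case $n$ and $\omega_0>0$ are arbitrary, and $C$ depends on them.}

\medskip\noindent{\em Proof.}
By (\ref{P}),
\[
(x^2\phi')'-2i\omega r(r\phi)'-\ell(\ell+1)\phi=0 .
\]
This holds distributionally across $x=0$, because both $x^2\phi$ and $x^2\phi'-2i\omega r^2\phi$ tend to zero there. Also $\phi\in L^2(\mathbb R)$ by Lemma 1. The substitutions $x\to-i\partial_p$ and $\partial_x\to-ip$ give, for $F=F_\phi$,
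\[
\big(p(p+2\omega)F'\big)'+2i\omega(2pF'+F)=[\ell(\ell+1)+2\omega p]F .
\]
For $p>0$, the function $G=(p+2\omega)^{2i\omega}F$ therefore obeys the real equation
\begin{equation}
\big(p(p+2\omega)G'\big)'=\left[\ell(\ell+1)+\frac{2\omega p^2}{p+2\omega}\right]G ,
\label{G}
\end{equation}
whose potential is positive. For a nonzero real solution, $p(p+2\omega)GG'$ is strictly increasing. If the solution is square integrable at infinity, $GG'$ must then be negative everywhere. Such solutions never vanish, so they form a one-dimensional space. Hence $G$ is a constant multiple of a positive function decreasing to zero.

Integrate $G$ against a fixed bump $b\ge0$ of unit integral on $[1,2]$. The result has modulus at least $|G(2)|$. It is also the integral of $\phi$ against the Fourier transform of $b(p)(p+2\omega)^{2i\omega}$. That transform is of Schwartz class uniformly in $\omega$, since all derivatives of $2\omega\ln(p+2\omega)$ are uniformly bounded on $[1,2]$. Thus $|F(p)|\le C\|\phi\|_w$ for $p\ge2$.

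Now $p^{-\gamma}$ is a supersolution of (\ref{G}) wherever
\begin{equation}
\gamma(\gamma-1)+\frac{2\omega\gamma^2}{p}\le\ell(\ell+1)+\frac{2\omega p^2}{p+2\omega}.
\label{super}
\end{equation}
If this holds for $p\ge p_1$, the maximum principle gives $|F(p)|\le|F(p_1)|(p_1/p)^\gamma$ there. For $\omega\le1$, (\ref{super}) holds with $\gamma=1$, $p_1=2$, and, if $\ell\ge1$, with $\gamma=2$, $p_1=3$. For any $\omega$, $\ell$ and $\gamma$ it holds when $p\ge2\gamma^2/\omega$ and $p^3\ge8\gamma^2\omega$. So $\gamma=2$, $p_1=8/\omega$ is allowed for $\omega\le1$, which completes the first two cases. For $\omega\ge\omega_0$ take $\gamma=2n$ and $p_1=C_1\bar\omega^{1/2}$ with $C_1$ large. Since $p_1^2\le C_1^2p$ for $p\ge\bar\omega$, the last case follows. \hfill$\square$

\medskip\noindent{\em The remaining wave numbers.}
Let $\Pi(k)$ be smooth, equal to 1 for $k\ge-4$ and to 0 for $k\le-5$. Split
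\[
y=y^++y^-,\qquad y^+=\Pi(-i\partial_x/\bar\omega)\,y .
\]
Commuting with powers of $x$ shows that $\|y^\pm\|_w\le C\|y\|_w$.

\medskip\noindent{\bf Lemma 3.} {\em For $\omega\ge-1$, every $n$, and every smooth $J'$ supported in a fixed compact set,
\[
\|\K J_\omega[y^+]\|\le C_n\bar\omega^{-n}\|y\|_w,\qquad
|\langle\K J_\omega[y^+],\K J'\rangle|\le C\|y\|_w\|J'\|_{H^{-1}} .
\]
The constants are uniform when the $c_i$ in (\ref{J}) range over a bounded set in $C_c^\infty$.}

\medskip\noindent{\em Proof.}
The vector $\partial_v$ is causal and future-directed on both sides of the horizon. A nonzero past-directed null covector therefore has $\xi_v\ge0$, with equality only if $x=0$ and $\xi$ is a negative multiple of $\dd x$. So the closed cone $\Gamma=\{\xi_v\le0,\ \xi_x\ge5\xi_v\}$, with arbitrary angular components, contains no such covector.

For $k\ge-5\bar\omega$, the pair $(\xi_v,\xi_x)=(-\omega,k)$ is within a bounded distance of $\Gamma$. Cover the sphere by charts, expand $Y$ and $J'$ in Fourier integrals, and apply (H) to $\Gamma\times\mathbb R^4$. For all $l,n\ge0$ this gives
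\[
|\langle\K J_\omega[x^le^{ikx}],\K J'\rangle|\le C_{l,n}(\bar\omega+|k|)^{-n}\|J'\|_{H^{-1}} .
\]
By the Cauchy-Schwarz inequality, the constants depend on $Y$ only through its $L^2$ norm. Choosing $J'=J_\omega[x^le^{ikx}]$ shows that $\|\K J_\omega[x^le^{ikx}]\|$ decays rapidly too. Hence $\Pi(k/\bar\omega)\K J_\omega[e^{ikx}]$ is a Schwartz function of $k$, with all seminorms $O(\bar\omega^{-n})$, and so is its Fourier transform. Since $\K J_\omega[y^+]$ is the integral of $y$ against that transform, both bounds follow, first for Schwartz $y$ and then by continuity. \hfill$\square$

\medskip
We can now define $\K J_\omega[\phi]=\K J_\omega[\phi^+]+\K J_\omega[\phi^-]$. The first term exists by Lemma 3, and the second by (\ref{comm}), since $\phi^-\in H^1$ by Lemma 2. If $\phi$ is mollified in $x$, both terms converge boundedly on the support of $f$, while the superposed source converges in $C_c^\infty$. This justifies the first term of (\ref{beta}).

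\medskip\noindent{\em Hard quanta and higher partial waves.}
On $[R,R+1]$ the radial equation gives $\|j_\omega\|\le C(\nu+\omega)\|\phi\|_w$. We also have
\begin{equation}
\left\|\Lambda^{-1/2}(\Lambda+\omega)^{-1}j\right\|\le\omega^{-1/2}\|\Lambda^{-1}j\|\le C\omega^{-1/2}\|j\| ,
\label{past}
\end{equation}
and $\|\K J_\omega[\phi^-]\|\le C\bar\omega\|\phi^-\|_{H^1}$. Together with the decay of $\zeta$ and Lemmas 2 and 3, these give
\[
\|\beta_\omega\|^2\le\nu^2\|\phi\|_w^2\times
\begin{cases}
C\omega^{-2},&\ell\ge1,\ \omega\le1,\\
C_n\bar\omega^{-n},&\omega\ge\omega_0 .
\end{cases}
\]
There are $2\nu$ values of $m$. Summing with (\ref{sums}) proves (\ref{hard}), and shows that the waves with $\ell\ge1$ contribute $O(\omega^{3/2})$.

\medskip\noindent{\em The norm of a step.}
From here on $\ell=0$ and $\omega\le1$, so $Y$ is constant. Let
\[
\|y\|_*=\sum_{l=0}^2\|(x\partial_x)^ly\|_{L^2(\mathbb R)} .
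\]

\noindent{\bf Lemma 4.} {\em For Schwartz functions $y_1,y_2$ containing only wave numbers $k\le-4$,
\[
\langle\K J_0[y_1],\K J_0[y_2]\rangle=\frac1\pi\int_0^\infty p\,\overline{F_{y_1}}F_{y_2}\,\dd p+Q(y_1,y_2),
\]
where the Hermitian form $Q$ satisfies $|Q(y_1,y_2)|\le C\|y_1\|_*\|y_2\|_*$.}

\medskip\noindent{\em Proof.}
By polarization it suffices to take $y_1=y_2=y$. Put $J=J_0[y]$. Since $\bar y=(\bar y)^+$, Lemma 3 gives $\|\K\bar J\|\le C\|y\|_*$. By (\ref{comm}) it remains to compute $i\int\bar JEJ$.

Let $\rho_0\in C_c^\infty(-\delta,\delta)$ equal 1 near $x=0$, and put
\[
U=\rho_0yY,\qquad J^\sharp=-2\chi_1'(v)\,r^{-1}\partial_x(rU).
\]
In $J-J^\sharp$ the coefficient of $y'$ vanishes near $x=0$. So $\|J-J^\sharp\|_{L^2}\le C\|y\|_*$, and also $\|J^\sharp\|_{H^{-1}}\le C\|y\|_*$. As $E$ is antisymmetric and gains one derivative, replacing $J$ by $J^\sharp$ changes the integral by $O(\|y\|_*^2)$.

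Let $\chi_3(v)$ equal 1 for $|v-v_1|\le2\delta$ and vanish for $|v-v_1|\ge3\delta$. By (\ref{P}),
\[
P(\chi_3\chi_1U)=J^\sharp-2\chi_3'\chi_1r^{-1}\partial_x(rU)-\chi_3\chi_1r^{-2}\partial_x(x^2\partial_xU).
\]
The last term is $O(\|y\|_*)$ in $L^2$; here the double zero of the metric function is used. The middle term is supported at later $v$ than $J^\sharp$. Its retarded field vanishes near ${\rm supp}\,J^\sharp$, because $\cal U$ is causally convex and $v$ does not decrease along future causal curves in it. Thus, near ${\rm supp}\,J^\sharp$, $E_{\rm ret}J^\sharp=\chi_1U$ up to an error $O(\|y\|_*)$ in $H^1$. In the same way $E_{\rm adv}J^\sharp=(\chi_1-1)U$, and so $EJ^\sharp=U$, up to such errors. With $g=r\rho_0y$ we obtain
\[
i\int\bar JEJ\,\dd{\rm vol}=-2i\int\bar g'g\,\dd x+O(\|y\|_*^2).
\]
Since $|(r\rho_0)^2-1|\le C|x|$, we may replace $g$ by $y$ with an error of the same size. Parseval's formula gives $-2i\int\bar y'y\,\dd x=\pi^{-1}\int p|F_y|^2\dd p$. \hfill$\square$

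\medskip\noindent{\em The soft limit.}
Write $\psi=Te^{i\omega z}q(z)$. Then
\[
q(z)=1+\int_{-\infty}^z\frac{1-e^{-2i\omega(z-z')}}{2i\omega}\,V(z')q(z')\,\dd z' ,
\]
and $q=r$ at $\omega=0$. The kernel is bounded by $z-z'$, and differs from it by at most $C\omega^{3/4}(z-z')^{7/4}$. For $\ell=0$ we have $V=O(|z|^{-3})$. Gronwall's inequality, applied to $|q-r|(1+z_+)^{-7/4}$ with $z_+=\max(z,0)$, and then the differentiated equation give
\begin{equation}
|q-r|+|\partial_z(q-r)|\le C\omega^{3/4}(1+z_+)^{7/4}.
\label{Jost}
\end{equation}
Since $V$ is even, $\psi(-z)/T$ is the solution asymptotic to $e^{-i\omega z}$ at $+\infty$. Its Wronskian with $\psi$ gives $T=i\omega/[q(q'+i\omega q)]_{z=0}$. At $z=0$ one has $r=2$ and $\dd r/\dd z=1/4$, so
\begin{equation}
T=2i\omega\,[1+O(\omega^{3/4})].
\label{T}
\end{equation}

Let $\theta(x)$ be the unit step, and set
\[
\phi_0=\theta(x)e^{-2i\omega/x},\qquad d=\phi/T-\phi_0,\qquad y_\omega=\phi_0^- .
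\]
From $\phi/T=e^{2i\omega z}q/r$ and (\ref{Jost}) we get $\|d\|_w=O(\omega^{3/4})$. Direct integration gives $\|\phi_0-\theta\|_w=O(\omega^{1/2})$. Rotating the contour to the positive imaginary axis gives, for $p>0$,
\begin{equation}
F_{\phi_0}(p)=\frac ip\,B(8\omega p),\qquad B(\alpha)=\sqrt\alpha\,K_1(\sqrt\alpha).
\label{Bessel}
\end{equation}
Here $B(0)=1$, and $B$ decays faster than any power. The functions $(\alpha\partial_\alpha)^lB$ are bounded, and vanish at $\alpha=0$ for $l\ge1$. Hence $y_\omega$ is of Schwartz class and $\|y_\omega\|_{H^1}=O(\omega^{-1/2})$. Moreover $x\partial_x$ acts on $F_y$ as $-\partial_pp$, so by dominated convergence $y_\omega$ converges in $\|\cdot\|_*$ as $\omega\to0$. Lemma 2 gives $\|\phi^-/T\|_{H^1}=O(\omega^{-1/2})$, and therefore $\|d^-\|_{H^1}=O(\omega^{-1/2})$.

We now estimate the pieces of (\ref{beta}), divided by $T$. Lemma 3 gives $\K J_\omega[d^+]=O(\omega^{3/4})$. The complex conjugate of $J_\omega[d^-]$ is $J_{-\omega}[\overline{d^-}]$, to which Lemma 3 also applies. Hence (\ref{comm}) gives
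\[
\|\K J_\omega[d^-]\|^2\le C\|d\|_w^2+C\|d\|_w\|d^-\|_{H^1}=O(\omega^{1/4}).
\]
The coefficients of $J_\omega-J_0$ are $O(\omega)$ in $C_c^\infty$. So, by Lemma 3 for $\phi_0^+$ and (\ref{comm}) for $y_\omega$,
\[
\K J_\omega[\phi_0]=\K J_0[y_\omega]+\K J_0[\theta^+]+O(\omega^{1/2}).
\]

For the second term of (\ref{beta}), we use (\ref{Jost}) and the fact that $\Lambda^2$, as a differential operator, annihilates constants. These give
\[
j_\omega/T=\Lambda^2(\chi_2-1)Y+O(\omega^{3/4}).
\]
By (\ref{past}) the error contributes $O(\omega^{1/4})$. The function $\chi_2-1$ has compact support, and for all $\alpha\ge0$
\[
\left|\frac{\alpha^2\zeta(\alpha+\omega)}{\alpha+\omega}-\alpha\zeta(\alpha)\right|\le C\omega .
\]
So the main part is $(2\Lambda)^{-1/2}\Lambda\zeta(\Lambda)(\chi_2-1)Y+O(\omega)$. By (\ref{Kstatic}), this limit equals $\K J_*$ for the smooth, compactly supported source $J_*=N^{-2}\eta''(1-\chi_2)Y$. Altogether,
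\begin{equation}
W_\omega\equiv\frac{\sqrt{4\pi\omega}}{T}\,\beta_\omega=\K J_0[y_\omega]+\Xi+O(\omega^{1/8}),\qquad
\Xi=\K J_0[\theta^+]+\K J_* .
\label{W}
\end{equation}
The vector $\Xi$ does not depend on $\omega$.

By Lemma 4 and (\ref{Bessel}), $\|\K J_0[y_\omega]\|^2=O(\ln(1/\omega))$. When $\omega/\omega'$ is bounded above and below, the remainder in (\ref{W}) therefore contributes $o(1)$ to $\langle W_{\omega'},W_\omega\rangle$. Next, $|\langle\Xi,\K J'\rangle|\le C\|J'\|_{H^{-1}}$. This follows from Lemma 3 for the first term of $\Xi$, and from (H) with $\xi=0$ for the second. Since $y_\omega$ converges in $\|\cdot\|_*$, both $\langle\Xi,\K J_0[y_\omega]\rangle$ and $Q(y_{\omega'},y_\omega)$ converge. The cutoff $\Pi$ changes the integral in Lemma 4 only by a convergent amount. Thus, for some real $C_0$,
\begin{equation}
\pi\langle W_{\omega'},W_\omega\rangle=\int_1^\infty B(8\omega p)B(8\omega'p)\,\frac{\dd p}p+C_0+o(1).
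\label{WW}
\end{equation}

With $a^2=8\omega$ and $b^2=8\omega'$, Lommel's formula evaluates the integral as
\[
2\,\frac{a^2K_0(a)B(b^2)-b^2K_0(b)B(a^2)}{a^2-b^2}
=-\frac{\omega\ln\omega-\omega'\ln\omega'}{\omega-\omega'}+{\rm const}+o(1),
\]
where we used the small-argument expansions of $K_0$ and $K_1$. Define $\tau$ by writing the total constant in (\ref{WW}) as $1-\ln\tau$. By (\ref{T}) and (\ref{W}),
\[
\langle\beta_{\omega'},\beta_\omega\rangle=\frac{\sqrt{\omega\omega'}}{\pi}\,[1+O(\omega^{3/4})]\,\langle W_{\omega'},W_\omega\rangle .
\]
Restoring $M$ turns the resulting prefactor $1/\pi^2$ into $M^2/\pi^2={\cal A}/4\pi^3$, which proves (\ref{corr}). At $\omega'=\omega$ the divided difference is $1+\ln\omega\tau$. Adding the $O(\omega^{3/2})$ contribution of the higher partial waves gives (\ref{soft}), and completes the proof of the theorem.

\end{document}
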